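\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}{Reduction Rule}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\inn}{int}

\title{On Simpler Kernels for \textsc{$d$-Path Vertex Cover}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{$d$-Path Vertex Cover} ($d$-PVC) we are given a graph and an integer
$k$, and we ask whether some set of at most $k$ vertices meets all paths on $d$
vertices. Červený, Choudhary, and Suchý proved that the problem has a kernel with
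$\bigo(k^4d^{2d+9})$ vertices and edges. We give a short, self-contained proof of
this theorem, with the better bound $\bigo(4^dd^9k^4)$. The algorithm has two
steps, and its correctness follows from three short lemmas. We also shorten the
proof of their quadratic kernels for $d=4$ and $d=5$.
\end{abstract}

\section{Introduction}

Many graph problems ask for a small set of vertices whose deletion destroys all
copies of a forbidden pattern. When the pattern is the path on $d$ vertices, taken
as a not necessarily induced subgraph, we obtain \textsc{$d$-Path Vertex Cover}
($d$-PVC), introduced by Brešar et al.~\cite{BKKS}. The case $d=2$ is
\textsc{Vertex Cover}, and a theorem of Lewis and Yannakakis~\cite{LY} gives
NP-completeness for all $d\ge2$.

Our subject is kernelization with respect to the solution size $k$. Treating the
paths as the sets of a \textsc{$d$-Hitting Set} instance yields a kernel with
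$\bigo(d(k+1)^d)$ edges, by the work of Fafianie and Kratsch~\cite{FK}. The recent
\textsc{$d$-Hitting Set} kernels of Sheng and Xiao~\cite{SX} have few elements, but
they re-encode the instance, and the exponent in their number of sets still grows
with $d$. For $3$-PVC, Xiao and Kou~\cite{XK} achieved $5k$ vertices. On the
negative side, $\bigo(k^{2-\varepsilon})$ edges are impossible for every $d\ge2$,
unless coNP $\subseteq$ NP/poly~\cite{DvM,CCS}.

A kernel whose exponent does not depend on $d$ was found by Dell and
Marx~\cite{DM} for the problem of packing paths; see Koana and Kumabe~\cite{KK} for
other patterns. Building on~\cite{DM}, Červený, Choudhary, and Suchý~\cite{CCS}
obtained such a kernel for $d$-PVC, with $\bigo(k^4d^{2d+9})$ vertices and edges. We
know of no other proof of this theorem. They suggested that representative sets
should bring the factor $d^{\bigo(d)}$ down to $2^{\bigo(d)}$. They also gave
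kernels with $96k^2+96k$ edges for $d=4$ and $245k^2+245k$ edges for $d=5$.

\paragraph*{Our contribution.}
In Section~\ref{sec:general} we give a simple kernel with $\bigo(4^dd^9k^4)$
vertices and edges for every $d\ge2$ (Theorem~\ref{thm:main}). As $4^d\le d^{2d}$,
this implies the general theorem of~\cite{CCS} and confirms the suggested
improvement. The only tool is a classical inequality of Bollobás, whose proof we
include.

We take four ideas from~\cite{CCS}: a maximal packing of paths, a depth-first search
forest of the remaining graph, rerouting through one of many disjoint paths, and
exchanging deleted vertices for their ancestors. The first three already appear
in~\cite{DM}. The simplification comes from the following changes.
\begin{itemize}
\item We apply the exchange to a smallest set that meets only certain
  \emph{anchored} paths. For such a set the exchange is valid for a trivial reason.
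  In~\cite{CCS} it is applied repeatedly to a solution and needs its own rerouting
  argument.
\item The important vertices of the forest are just the ancestors of some greedily
  picked paths. The resolved and unresolved requests of~\cite{CCS}, and the
  subforests that define them, are not needed.
\item We group the other vertices by their lowest important ancestor and treat all
  groups alike, by representative sets. This replaces both the case distinction on
  the number of components and the recursive marking procedure of~\cite{CCS}.
\end{itemize}
Section~\ref{sec:small} is independent of the main result. It shortens the argument
of~\cite{CCS} for $d\in\{4,5\}$ and lowers the constants.

\section{Preliminaries}\label{sec:prelims}

All graphs are simple and undirected. We write $N(v)$ for the neighborhood of $v$,
$G[X]$ for the subgraph induced by $X$, and $G\setminus X$ for $G[V(G)\setminus X]$.
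We let $[i]=\{1,\dots,i\}$. A \emph{$d$-path} is a path with $d$ vertices. A set
\emph{meets} another set or a subgraph if they share an element, and \emph{misses}
it otherwise. The integer $d\ge2$ is fixed, but the constants hidden in
$\bigo(\cdot)$ do not depend on it.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l|X|}
\hline
\multicolumn{2}{|l|}{\textsc{$d$-Path Vertex Cover}, $d$-PVC}\\ \hline
\textsc{Input}: & A graph $G$ and an integer $k\ge0$.\\
\textsc{Question}: & Is there a \emph{solution}, that is, a set of at most $k$
vertices that meets every $d$-path of $G$?\\ \hline
\end{tabularx}
\medskip

A \emph{kernel} is a polynomial-time algorithm that turns $(G,k)$ into an equivalent
instance of size bounded in terms of $k$. To answer YES or NO means to output a
trivial instance with that answer.

A subfamily $\A'$ of a set family $\A$ \emph{$q$-represents} $\A$ if every set of
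size at most $q$ that misses some member of $\A$ also misses some member of $\A'$.
The notion is due to Monien~\cite{Monien}. The following bound is that of
Bollobás~\cite{Bollobas}, with its standard random-order proof.

\begin{lemma}\label{lem:rep}
Every finite family $\A$ of $p$-element sets is $q$-represented by a subfamily of
size at most $\binom{p+q}{p}$. For fixed $p$ and $q$, such a subfamily can be found
in polynomial time.
\end{lemma}

\begin{proof}
Discard members one at a time for as long as the remaining family $\A'$
$q$-represents $\A$. Each test can be done by trying all subsets of $\bigcup\A$ of
size at most $q$. In the end, every $A\in\A'$ has a set $B_A$ of size at most $q$
that misses $A$ and meets all other members of $\A'$.

Order the elements uniformly at random. The event that all of $A$ precedes all of
$B_A$ has probability at least $1/\binom{p+q}{p}$. For distinct $A,A'\in\A'$ these
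events are disjoint, since they order an element of $A\cap B_{A'}$ and an element of
$A'\cap B_A$ in opposite ways. Hence $|\A'|\le\binom{p+q}{p}$.
\end{proof}

\section{\texorpdfstring{$d$-PVC Kernel with $\bigo(4^dd^9k^4)$ Edges}{General Kernel}}
\label{sec:general}

\paragraph*{Intuition.}
We find a small set $M$ that meets all $d$-paths, and then a set $Y$ through which
every excursion of a path outside $M$ can be made to pass. Afterwards only the paths
whose excursions all visit $Y$ matter. Such a path can use the part $D_y$ of the
graph that hangs below a vertex $y\in Y$ only if it also uses one of the fewer than
$d$ ancestors of $y$. It therefore never pays to delete $d$ vertices of $D_y$. So
inside $D_y$ we have to guard against $\bigo(d)$ deletions rather than $k$, and
Lemma~\ref{lem:rep} does this at a cost independent of $k$.

\paragraph*{Formal definitions.}
Greedily collect vertex-disjoint $d$-paths until no more can be added. If there are
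none, answer YES, and if there are more than $k$, answer NO. Otherwise $k\ge1$, the
set $M$ of their vertices has size at most $dk$, and $G\setminus M$ has no $d$-path.

Fix a depth-first search forest of $G\setminus M$, and let $\anc(v)$ be the set of
ancestors of $v$, including $v$. These vertices form a path, so $|\anc(v)|\le d-1$.
As in any depth-first search forest, every edge of $G\setminus M$ joins a vertex to
one of its ancestors.

To avoid treating the ends of a path separately, we close paths into cycles. For a
subgraph $H$ of $G$, let $H^*$ be $H$ with a new vertex $\ast$ adjacent to all
vertices of $H$. A \emph{tour} of $H$ is a cycle of $H^*$ that has $d+1$ vertices and
contains $\ast$. A subset of $V(H)$ meets all $d$-paths of $H$ if and only if it
meets all tours of $H$. Let $M^*=M\cup\{\ast\}$.

For $X\supseteq M^*$, an \emph{$X$-ear} is a path $Q$ in $G^*$ with both endpoints in
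$X$ whose set $\inn(Q)$ of inner vertices is nonempty and misses $X$. We call
$\inn(Q)$ the \emph{interior} and $|\inn(Q)|$ the \emph{order} of $Q$. The interior
forms a path in $G\setminus M$, so the order lies in $[d-1]$.

Every tour $R$ contains $\ast$ and a vertex of $M$. Hence its vertices in $X$ cut it
into $X$-ears and edges with both endpoints in $X$. Let $Q$ be one of these ears. If
an ear $Q'$ has the same endpoints and order as $Q$, and $\inn(Q')$ misses
$V(R)\setminus\inn(Q)$, then \emph{swapping} $Q$ for $Q'$ gives another tour.

\paragraph*{Description of the algorithm.}
\begin{description}
\item[Step 1.] For each pair $\{a,b\}\subseteq M^*$ and each $l\in[d-1]$, greedily
  \emph{pick} $M^*$-ears with endpoints $a,b$, order $l$, and pairwise disjoint
  interiors. Stop when $k+d$ ears are picked or no more can be added. Let $Y$ consist
  of the inner vertices of all picked ears and all their ancestors.
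\end{description}
From now on $X=M^*\cup Y$. For $y\in Y$ let
\[
  D_y=\{v\in V(G)\setminus X \mid \anc(v)\cap Y=\anc(y)\}.
\]
These sets are pairwise disjoint. An $X$-ear has \emph{type} $(y,a,b,l)$ if its
interior lies in $D_y$, its endpoints are $a\in\anc(y)$ and $b\in M^*\cup\anc(y)$,
and its order is $l$.
\begin{description}
\item[Step 2.] For each type $(y,a,b,l)$, apply Lemma~\ref{lem:rep} with $p=l$ and
  $q=2d-l$ to the interiors of the ears of this type. For each interior that is
  retained, \emph{mark} one ear of this type with that interior.
\end{description}
The output is $(\hG,k)$, where $\hG$ is the union of $G[M\cup Y]$ and all marked
ears, with the vertex $\ast$ removed.

\paragraph*{Correctness and size.}
An $X$-ear is \emph{anchored} if it has an endpoint in $Y$. A tour is \emph{anchored}
if all its $X$-ears are.

\begin{observation}\label{obs:type}
Every anchored $X$-ear has a type.
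\end{observation}

\begin{proof}
Let $\{v,w\}$ be an edge of $G\setminus M$ with $v\notin Y$. One of its endpoints is
an ancestor of the other, and a vertex outside $Y$ has no descendant in $Y$. So if
$w\in Y$, then $w\in\anc(v)$, and if $w\notin Y$, then
$\anc(w)\cap Y=\anc(v)\cap Y$. It follows that all inner vertices of an $X$-ear have
the same set of ancestors in $Y$, and that this set contains every endpoint of the
ear that lies in $Y$. For an anchored ear the set is nonempty, so it equals $\anc(y)$
for its lowest vertex $y$.
\end{proof}

The first lemma shows that only anchored tours matter.

\begin{lemma}\label{lem:anchor}
If a set $S\subseteq V(G)$ of size at most $k$ meets all anchored tours of $G$, then
it meets all tours of $G$.
\end{lemma}

\begin{proof}
Otherwise, among the tours missed by $S$, let $R$ have the fewest vertices outside
$X$. It is not anchored, so it contains an $X$-ear $Q$ with both endpoints in $M^*$.
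Then $Q$ is an $M^*$-ear whose interior misses $Y$, and so it could have been added in
Step~1. Hence Step~1 picked $k+d$ ears with the endpoints and order of $Q$. Their
interiors are disjoint, and $S\cup(V(R)\setminus M^*)$ has at most $k+d-1$ vertices.
Thus one of them, $Q'$, has an interior that misses $S\cup V(R)$. Since
$\inn(Q')\subseteq Y$, swapping $Q$ for $Q'$ gives a tour missed by $S$ with fewer
vertices outside $X$, a contradiction.
\end{proof}

The second lemma is the exchange argument.

\begin{lemma}\label{lem:exchange}
Let $S\subseteq V(\hG)$ be a smallest set that meets all anchored tours of $\hG$.
Then $|S\cap D_y|\le d-1$ for every $y\in Y$.
\end{lemma}

\begin{proof}
If an anchored tour meets $D_y$, it does so in the interior of an anchored ear. By
Observation~\ref{obs:type}, this ear has an endpoint in $\anc(y)$. Hence
$(S\setminus D_y)\cup\anc(y)$ also meets all anchored tours of $\hG$, and the choice
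of $S$ gives $|S\cap D_y|\le|\anc(y)|\le d-1$.
\end{proof}

\begin{lemma}\label{lem:correct}
The instances $(G,k)$ and $(\hG,k)$ are equivalent.
\end{lemma}

\begin{proof}
A solution for $G$ restricts to one for its subgraph $\hG$. Conversely, suppose that
$\hG$ has a solution, and let $S$ be as in Lemma~\ref{lem:exchange}. Then $|S|\le k$,
so by Lemma~\ref{lem:anchor} it suffices to show that $S$ meets all anchored tours
of~$G$.

Otherwise, among the anchored tours of $G$ missed by $S$, let $R$ have the fewest
unmarked $X$-ears. As $R$ is not a tour of $\hG$, it has an unmarked $X$-ear $Q$. By
Observation~\ref{obs:type}, $Q$ has a type $(y,a,b,l)$. The set
\[
  W=(S\cap D_y)\cup\bigl(V(R)\setminus\inn(Q)\bigr)
\]
misses $\inn(Q)$, and $|W|\le(d-1)+(d+1-l)=2d-l$ by Lemma~\ref{lem:exchange}. Hence
Step~2 marked an ear $Q'$ of the same type whose interior misses $W$. This interior
lies in $D_y$, so it misses all of $S$. Swapping $Q$ for $Q'$ gives an anchored tour
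missed by $S$ with fewer unmarked $X$-ears, a contradiction.
\end{proof}

It remains to count.

\begin{theorem}\label{thm:main}
For every $d\ge2$, \textsc{$d$-Path Vertex Cover} has a kernel with
$\bigo(4^dd^9k^4)$ vertices and edges. In particular, it has one with
$\bigo(k^4d^{2d+9})$ vertices and edges.
\end{theorem}

\begin{proof}
All $d$-paths and ears can be listed in polynomial time, so the algorithm is
polynomial. It is correct by Lemma~\ref{lem:correct}.

Step~1 considers at most $\binom{dk+1}{2}(d-1)\le d^3k^2$ choices of $\{a,b\}$ and
$l$, and picks at most $k+d\le2dk$ ears for each. An ear has fewer than $d$ inner
vertices, each with fewer than $d$ ancestors. Thus $|Y|\le2d^6k^3$. Every edge of
$G[M\cup Y]$ joins a vertex to one of its ancestors or to a vertex of $M$, so there
are at most $(|M|+|Y|)(d+dk)=\bigo(d^7k^4)$ such edges.

Step~2 considers at most $|Y|\cdot d\cdot(dk+d)\le4d^8k^4$ triples $(y,a,b)$, and
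marks at most $\sum_{l=1}^{d-1}\binom{2d}{l}\le4^d$ ears for each. A marked ear adds
at most $d$ vertices and $d$ edges. The total is $\bigo(4^dd^9k^4)$.
\end{proof}

\begin{remark}
The kernel can also be computed in time $f(d)\,n^{\bigo(1)}$ for $n$-vertex graphs.
Color-coding~\cite{AYZ} finds a $d$-path, or an ear with given endpoints and order
and with its interior in a given set, in time $2^{\bigo(d)}n^{\bigo(1)}$. This
suffices for finding $M$ and for Step~1. In Step~2, first run the following standard
search from $W=\emptyset$. Record an interior of the given type that misses $W$, if
there is one, and if $|W|<q$, recurse on $W\cup\{v\}$ for each of its vertices $v$.
If a set $B$ with $|B|\le q$ misses some interior, then it misses the one recorded at
a largest visited $W\subseteq B$. So the $d^{\bigo(d)}$ recorded interiors
$q$-represent all of them, and we apply Lemma~\ref{lem:rep} only to these.
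\end{remark}

\section{4-PVC and 5-PVC Kernels with Quadratically Many Edges}\label{sec:small}

Let $d\in\{4,5\}$. As in~\cite{CCS}, we bound the degrees by means of the Expansion
Lemma, in the manner of Thomassé~\cite{Thomasse}, and the rules below are versions of
the rules given there. We save work by using a greedy packing instead of a maximum
matching, and by counting the edges around a solution.

\begin{lemma}[Expansion Lemma~\cite{Thomasse,FLMPS}]\label{lem:expansion}
Let $q\ge1$. Consider a bipartite graph with nonempty parts $A$ and $B$ such that
$|B|\ge q|A|$ and no vertex of $B$ is isolated. In polynomial time one can find
nonempty sets $Z\subseteq A$ and $I\subseteq B$ such that all neighbors of vertices
of $I$ lie in $Z$, together with pairwise disjoint sets $I_z\subseteq I\cap N(z)$ of
size $q$, one for each $z\in Z$.
\end{lemma}

A \emph{leg} at $v$ is a $3$-path starting in $v$. Legs at $v$ are \emph{disjoint} if
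no two of them share another vertex.

\begin{rrule}\label{rule:component}
Delete a connected component that has no $d$-path.
\end{rrule}

\begin{rrule}\label{rule:legs}
Given $k+2$ disjoint legs at $v$, delete $v$ and decrease $k$ by one (if $k=0$,
answer NO).
\end{rrule}

The first rule is clearly correct. The second is correct because a set of at most $k$
vertices other than $v$ misses two of the legs, and these form a $5$-path.

\begin{rrule}\label{rule:edge}
Let $v$ be a vertex, let $I\subseteq N(v)$ with $|I|\ge2$, and let $Z$ be a possibly
empty vertex set missing $I\cup\{v\}$. Suppose that all neighbors of vertices of $I$
lie in $Z\cup\{v\}$, and that there are pairwise disjoint sets
$I_z\subseteq I\cap N(z)$ of size $d-1$, one for each $z\in Z$. Delete the edge
$\{v,x\}$ for one $x\in I$.
\end{rrule}

\begin{proof}[Proof of correctness]
A solution for $G$ is one for the reduced graph $G'$. Conversely, let $S$ be a
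solution for $G'$ but not for $G$, so that $v\notin S$. Put $U=Z\setminus S$. If
$|S\cap I|>|U|$, then $(S\setminus I)\cup U\cup\{v\}$ has size at most $|S|$. It is a
solution for $G$, since it contains $v$ and its deletion isolates the vertices of
$I$. We show that $|S\cap I|\le|U|$ is impossible.

If $U\ne\emptyset$, then $|S\cap I_z|\le1$ for some $z\in U$. Choose distinct
$x_1,\dots,x_{d-2}\in I_z\setminus S$ so that only $x_1$ may equal $x$. Then
$(x_1,z,x_2,v)$ or $(x_1,z,x_2,v,x_3)$ is a $d$-path in $G'\setminus S$.

If $U=\emptyset$, then $S$ misses $I$, and in $G\setminus S$ all vertices of $I$ are
leaves attached to $v$. A $d$-path in $G\setminus S$ uses $\{v,x\}$, so it ends in $x$
and, as $d\ge4$, contains no other vertex of $I$. Replacing $x$ by another vertex of
$I$ gives a $d$-path in $G'\setminus S$.
\end{proof}

Call an instance \emph{reduced} if every component has a $d$-path, no two vertices of
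degree one share a neighbor, and all degrees are at most $2d(k+1)$.

\begin{lemma}\label{lem:apply}
If an instance is not reduced, then some rule can be applied in polynomial time.
\end{lemma}

\begin{proof}
A violation of the first two conditions is handled by Rule~\ref{rule:component}, or by
Rule~\ref{rule:edge} with $Z=\emptyset$. So assume that they hold and that $v$ has
degree greater than $d(2k+2)$. Greedily find a maximal family of disjoint legs at
$v$. If it has at least $k+2$ members, apply Rule~\ref{rule:legs}. Otherwise the set
$A$ of their vertices other than $v$ has size at most $2k+2$.

Let $B$ consist of the vertices of $N(v)\setminus A$ of degree at least two. Then
$|B|\ge(d-1)(2k+2)\ge(d-1)|A|$. By maximality, all neighbors of vertices of $B$ lie in
$A\cup\{v\}$, so each vertex of $B$ has a neighbor in $A$. Lemma~\ref{lem:expansion}
with $q=d-1$, applied to the edges between $A$ and $B$, provides the sets for
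Rule~\ref{rule:edge}.
\end{proof}

\begin{lemma}\label{lem:count}
A reduced instance that has a solution has at most $20dk(k+1)$ edges.
\end{lemma}

\begin{proof}
At most $2dk(k+1)$ edges are incident with a solution $S$. A component $C$ of
$G\setminus S$ sends some number $e\ge1$ of edges to $S$. It suffices to show that
$C$ has at most $9e$ edges.

A longest path $P$ of $C$ has at most four vertices. Let $x\in V(C)\setminus V(P)$
have a neighbor $p$ on $P$. Then $p$ is an inner vertex of $P$, and hence is next to
an endpoint of $P$. If $x$ had a neighbor in $C$ outside $P$, these two vertices could
replace that endpoint. If $x$ had a second neighbor on $P$, it could be inserted
between the two inner vertices. Both would give a longer path. Since $C$ is connected,
every vertex of $C$ outside $P$ is therefore a leaf of $C$ attached to an inner vertex
of $P$.

At most $e$ of these leaves have a neighbor in $S$. The others have degree one in $G$,
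so there are at most two of them. As $V(P)$ spans at most six edges, $C$ has at most
$e+8\le9e$ edges.
\end{proof}

\begin{theorem}
There is a kernel with at most $80k^2+80k$ edges for $4$-PVC, and one with at most
$100k^2+100k$ edges for $5$-PVC.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:apply} until the instance is reduced; each application deletes a
vertex or an edge and does not increase $k$. If more than $20dk(k+1)$ edges remain,
answer NO by Lemma~\ref{lem:count}. A reduced instance has no isolated vertices, so
the number of vertices is quadratic as well.
\end{proof}

\section{Conclusion}

Restricting attention to anchored paths gives a short proof that $d$-PVC has a kernel
of size quartic in $k$, with a single-exponential dependence on $d$. The question
from~\cite{CCS} whether $\bigo(k^2)$ edges suffice for each fixed $d\ge6$ remains
open. In our construction the fourth power arises only from pairing the $\bigo(k^3)$
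vertices of $Y$ with the $\bigo(k)$ vertices of $M$, for fixed $d$. It would be
interesting to know whether most of these pairs can be ignored, which could lead to a
cubic kernel.

\end{document}
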